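\documentclass[oneside,11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\EA}{\mathbb{A}}
\newcommand{\VV}{\mathbb{V}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cN}{\mathcal{N}}
\DeclareMathOperator{\Ends}{Ends}
\DeclareMathOperator{\Aut}{Aut}
\renewcommand{\emptyset}{\varnothing}

\begin{document}
\title[Canonical splittings with nonelliptic peripheral subgroups]{On canonical splittings in which peripheral subgroups need not be elliptic}
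\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Bowditch boundary of a relatively hyperbolic pair $(G,\PP)$ is known to determine the JSJ tree of cylinders for elementary splittings in which all peripheral subgroups are elliptic. We show that ellipticity is needed only for the peripheral subgroups that fix cut points. If $G$ is one ended relative to these, then the topology of the boundary determines a JSJ tree that also accounts for the splittings over nonparabolic $2$--ended subgroups in which the other peripheral subgroups act arbitrarily. The exception for cut points cannot be removed.

When the boundary is rigid, we show that it also determines trees that dominate the splittings of $G$ over finite subgroups. As a consequence, a virtually free pair with rigid boundary is determined up to commensurability by the homeomorphism type of that boundary.
\end{abstract}
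\maketitle

\section{Introduction}

Bowditch showed that the splittings of a one-ended hyperbolic group over $2$--ended subgroups are encoded in a tree that can be read off from the Gromov boundary \cite{Bow98}. For a relatively hyperbolic pair $(G,\PP)$ with connected boundary $M=\partial(G,\PP)$, the corresponding tree is the canonical JSJ tree of cylinders of Guirardel--Levitt \cite{GL11}. Haulmark--Hruska proved that it is a tree $T(M)$ depending only on the topology of $M$ \cite{HH23}. Their proof uses the local connectedness of $M$, established in full generality by Dasgupta--Hruska \cite{DH24}. Haulmark--Manning have since recovered the tree from a cubical construction \cite{HM26}.

The tree $T(M)$ describes only splittings relative to $\PP$, and these may be a small part of the splittings of $G$. For instance, declaring a generic cyclic subgroup of a one-ended hyperbolic group to be peripheral makes $T(M)$ a point, however complicated the JSJ decomposition of the group may be (Example~\ref{ex:generic}). There is evidence that $M$ retains some of the lost information. Hruska--Walsh found boundaries with inseparable cut pairs of parabolic points, and showed that such pairs force $G$ to split over a finite subgroup \cite{HW}. Srivastava has described all pairs with this feature \cite{Sri}.

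In this paper we remove the word ``relative'' from the theorem of Haulmark--Hruska for every peripheral subgroup that does not fix a cut point. As in \cite{HH23}, the group $G$ is finitely generated, and no assumption is made on its peripheral subgroups beyond their being infinite. All pairs $(G,\PP)$ are nonelementary.

Call a subfamily $\QQ\subseteq\PP$ \emph{admissible} if it contains each member of $\PP$ that fixes a cut point of $M$. Given $\QQ$, let $X\subset M$ be the set of fixed points of the conjugates of the members of $\PP-\QQ$. Let $\EA$ be the family of subgroups of $G$ that are finite, nonparabolic and $2$--ended, or conjugate into a member of $\QQ$. A \emph{refinement} of $\PP$ is a family obtained by splitting each $P\in\PP-\QQ$ over finite subgroups, possibly trivially, and replacing $P$ by the infinite vertex groups.

\begin{theorem}
\label{thm:main}
Let $(G,\PP)$ be relatively hyperbolic with connected boundary $M$. Let $\QQ\subseteq \PP$ be admissible, and suppose $G$ is one ended relative to $\QQ$. Then $\PP$ has a refinement $\PP^*$ such that the canonical JSJ tree of cylinders $T^*$ of $(G,\PP^*)$ has the following properties.
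\begin{enumerate}
\item\label{item:all} Every splitting $S$ of $G$ over $\EA$ relative to $\QQ$ is relative to $\PP^*$. Hence each edge stabilizer of $T^*$ is elliptic in $S$, and each vertex stabilizer of $T^*$ is elliptic in $S$ or is quadratically hanging with finite fiber.
\item\label{item:pair} The space $\partial(G,\PP^*)$ and the tree $T^*$ depend only on the topological pair $(M,X)$.
\item\label{item:space} If $\QQ$ is the smallest admissible family, they depend only on $M$.
\end{enumerate}
\end{theorem}

Here an object \emph{depends only on $M$} if it is constructed from the topological space $M$ alone. Homeomorphisms between boundaries then induce isomorphisms, compatibly with composition, and the action of $G$ is the one induced by its action on $M$.

The case $\QQ=\PP$ is the theorem of Haulmark--Hruska, which we use in the proof. For every admissible $\QQ$, the splittings in (\ref{item:all}) include all elementary splittings relative to $\PP$, by Theorem~\ref{thm:connected}. At the other extreme, if $G$ is one ended and $M$ has no cut point, then $M$ determines a JSJ tree that accounts for all splittings of $G$ over nonparabolic $2$--ended subgroups, with no ellipticity requirement. The theorem is false without admissibility (Example~\ref{ex:cutpoint}).

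Recall that a group is \emph{accessible} if it splits over finite subgroups with vertex groups having at most one end. The infinite vertex groups are then its \emph{one-ended factors}. Finitely presented groups are accessible, as are finitely generated groups with bounded torsion \cite{Dun85,Lin83}. For such peripheral subgroups, $M$ determines the boundary of the finest refinement.

\begin{theorem}
\label{thm:unpinch}
Let $(G,\PP)$ be relatively hyperbolic with connected boundary $M$. Let $\QQ$ consist of the members of $\PP$ whose fixed point is a cut point or lies in an exact cut pair. Suppose the other members are accessible, and form $\PP^\sharp$ by replacing each of them by its one-ended factors. Then $\partial(G,\PP^\sharp)$ depends only on $M$. If $G$ is one ended relative to $\QQ$, then so does the canonical JSJ tree of cylinders of $(G,\PP^\sharp)$.
\end{theorem}

For example, suppose $G$ is a one-ended hyperbolic group, the members of $\PP$ are virtually free, and $M$ has no cut point. Then $\QQ$ is empty by Lemma~\ref{lem:recognize}, so $M$ determines the Gromov boundary of $G$.

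We next turn to splittings over finite subgroups. A connected boundary is \emph{rigid} if it has no cut point and no exact cut pair. In this case $T(M)$ is a point.

\begin{theorem}
\label{thm:rigid}
Let $(G,\PP)$ be relatively hyperbolic with rigid boundary $M$. There are trees $T_1(M),T_2(M),\dots$, depending only on $M$, on which $G$ acts cocompactly with finite edge stabilizers. Every splitting of $G$ over finite subgroups is dominated by $T_k(M)$ for all large $k$. If $G$ is accessible, then for all large $k$ each vertex stabilizer of $T_k(M)$ has at most one end.
\end{theorem}

Rigidity cannot be weakened to the absence of cut points (Example~\ref{ex:twist}). Two pairs are \emph{commensurable} if some isomorphism between finite index subgroups matches up their intersections with the maximal parabolic subgroups.

\begin{corollary}
\label{cor:free}
Let $(G,\PP)$ and $(G',\PP')$ be relatively hyperbolic with homeomorphic rigid boundaries, and suppose $G$ is virtually free. Then $G'$ is virtually free, every homeomorphism between the boundaries is induced by a quasi-isometry of pairs, and the two pairs are commensurable.
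\end{corollary}

For free groups with cyclic peripheral subgroups, the statement about quasi-isometries is due to Cashen--Macura \cite{CM11}, the existence of an invariant tree to Hagen--Touikan \cite{HT19}, and commensurability to Woodhouse \cite{Woo21}. Corollary~\ref{cor:free} allows peripheral subgroups of any rank. For related rigidity theorems about Kleinian limit sets, see Ha\"{i}ssinsky--Luo \cite{HL26}.

We do not treat splittings over $2$--ended subgroups that lie inside an inaccessible member of $\PP-\QQ$. Nor do we claim that $M$ detects the internal splittings of one-ended parabolic subgroups.

\subsection{Overview}
Section~\ref{sec:prelim} collects the results that we quote, together with two classical lemmas on nested families. In Section~\ref{sec:unpinch} we replace each $p\in X$ by the space of ends of $M-p$. The resulting space is an instance of de~Souza's parabolic blowup \cite{dS}. What matters here is that this instance can be defined without mentioning the group. In Section~\ref{sec:recognize} we locate the relevant points of $X$ topologically and deduce Theorem~\ref{thm:unpinch}.

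Section~\ref{sec:rigid} proves Theorem~\ref{thm:rigid}. The key step, Proposition~\ref{prop:finite}, is modeled on the indecomposable cut sets of Cashen--Macura, with a weighting that accounts for points of infinite valence. Corollary~\ref{cor:free} is proved in Section~\ref{sec:free}, and Section~\ref{sec:examples} contains the examples. Finally, in Section~\ref{sec:main} we prove Theorem~\ref{thm:main}. We avoid assuming accessibility by showing that the only splittings of peripheral subgroups that are needed have edge groups of bounded order.

\section{Preliminaries}
\label{sec:prelim}

\subsection{Splittings and the boundary}

We use the terminology of \cite{GL17}. A \emph{splitting} is a minimal action on a tree. It is \emph{relative to} a family of subgroups if each of them is elliptic. A tree $T$ \emph{dominates} $S$ if the vertex stabilizers of $T$ are elliptic in $S$. We often use the fact that a finitely generated group acting on a tree is either elliptic or contains a hyperbolic element.

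The group $G$ acts on $M=\partial(G,\PP)$ as a convergence group. That is, each sequence of distinct elements has a \emph{collapsing} subsequence, which converges to an \emph{attracting point} uniformly on compact sets missing a \emph{repelling point}. Equivalently, the action on distinct triples is proper. The limit set $\Lambda H$ of a subgroup $H$ is the set of attracting points of sequences in $H$. An equivariant continuous map between convergence actions sends attracting points to attracting points, and so maps $\Lambda H$ onto $\Lambda H$. The action of $G$ on distinct pairs of points of $M$ is cocompact \cite{Ger09}. Each peripheral subgroup is finitely generated \cite{Osi06} and acts properly and cocompactly on the complement of its fixed point \cite{Bow12}.

If $x$ is not a cut point of a Peano continuum $M$, its \emph{valence} is the number of ends of $M-x$. A \emph{local cut point} is a cut point or a point of valence at least two. Two points form an \emph{exact cut pair} if neither is a cut point, their complement has $n\ge2$ components, and both have valence $n$. The number $n$ is necessarily finite.

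\begin{theorem}[\cite{Bow12}; \cite{DH24}, Thm.~1.1]
\label{thm:connected}
The boundary $M$ is connected if and only if $G$ is one ended relative to $\PP$. In that case $M$ is a Peano continuum and every cut point is parabolic. The fixed point of $P\in\PP$ is a cut point if and only if $G$ splits relative to $\PP$ over a subgroup of $P$.
\end{theorem}

\begin{theorem}[Haulmark--Hruska \cite{HH23}]
\label{thm:HH}
Suppose $M$ is connected.
\begin{enumerate}
\item\label{HH:tree} The canonical JSJ tree of cylinders of $(G,\PP)$ is a tree $T(M)$ that depends only on $M$. Its edge stabilizers are elliptic in every elementary splitting relative to $\PP$. Each vertex stabilizer is elliptic in all such splittings or is quadratically hanging with finite fiber.
\item\label{HH:exact} Every nonparabolic local cut point lies in an exact cut pair.
\item\label{HH:half} Let $S$ be a splitting relative to $\PP$ over infinite, finitely generated, elementary subgroups. For an oriented edge $e$, let $H(e)$ be the closure of the union of the limit sets of the stabilizers of the vertices on the terminal side of $e$. Then $H(e)-\Lambda G_e$ and $H(-e)-\Lambda G_e$ are nonempty open sets that partition $M-\Lambda G_e$.
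\end{enumerate}
\end{theorem}

Part (\ref{HH:tree}) is \cite[Thm.~1.1, Cor.~1.2, Prop.~9.1]{HH23}, and part (\ref{HH:half}) is \cite[Prop.~6.7]{HH23}. If $M$ has no cut point, then (\ref{HH:exact}) follows from \cite[Props.~4.2, 4.3, 4.6]{HH23}, and by \cite[Lem.~4.5]{HH23} the second point of the pair may be taken nonparabolic. In general a nonparabolic local cut point of $M$ is a local cut point of a nontrivial cyclic element \cite[\S3]{Hau19}, and \cite[Prop.~8.2]{HH23} applies.

\subsection{Nested families}

Two subsets $A,B$ of a set \emph{cross} if the four \emph{corners} $A\cap B$, $A\cap B^c$, $A^c\cap B$, and $A^c\cap B^c$ are nonempty. A subset is \emph{nontrivial} if it is nonempty and proper. Let $\cN$ be a family of nontrivial subsets that is closed under complementation. Suppose no two members cross, and only finitely many members lie between any two. By a theorem of Dunwoody \cite{Dun79}, $\cN$ is then the set of oriented edges of a canonical tree, and inclusion in $\cN$ corresponds to inclusion of the halftrees to which the edges point. We subdivide this tree whenever it is necessary to remove inversions.

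The following argument is due to Dicks--Dunwoody \cite[Ch.~II]{DD89}.

\begin{lemma}[Thin sets]
\label{lem:thin}
Let $\cB$ be a Boolean algebra of sets. Let $c$ be a function from $\cB$ to a totally ordered abelian group, with well-ordered image, such that $c(A^c)=c(A)$. Call $A$ \emph{thin} if it is not in the subalgebra generated by the sets $B$ with $c(B)<c(A)$. Then every $A$ lies in the subalgebra generated by the thin sets $B$ with $c(B)\le c(A)$. No two thin sets $A,B$ satisfy both of the inequalities
\begin{equation}
\label{eq:strict}
\begin{aligned}
c(A\cap B)+c(A^c\cap B^c)&<c(A)+c(B),\\
c(A\cap B^c)+c(A^c\cap B)&<c(A)+c(B).
\end{aligned}
\end{equation}
\end{lemma}

\begin{proof}
The first assertion follows by induction on $c(A)$. Suppose $A,B$ are thin and satisfy \eqref{eq:strict}, with $c(A)\le c(B)$. In each pair of opposite corners, at least one has value less than $c(B)$. If three corners do, then two of them have union $B$ or $B^c$, and $B$ is not thin. Thus each opposite pair contains a corner of value at least $c(B)$, and the opposite corner has value less than $c(A)$. The two corners of value less than $c(A)$ have union $A$, $A^c$, $B$, or $B^c$, which again contradicts thinness.
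\end{proof}

\subsection{Ends and splittings over finite subgroups}
\label{sec:ends}

Let $P$ be a finitely generated group with a fixed Cayley graph. Let $\cB(P)$ be the algebra of subsets of $P$ with finite coboundary. The \emph{trace} of $A\in\cB(P)$ is the set of ends in its closure. The trace is a homomorphism from $\cB(P)$ onto the algebra of clopen subsets of $\Ends(P)$.

Let $\beta_i(A)$ be the number of pairs in $A\times A^c$ at distance at most $i$. We consider $\beta(A)=(\beta_1(A),\beta_2(A),\dots)$ in the lexicographic order. This norm is Bergman's \cite{Ber68}, and Bowditch used it to study invariant subalgebras in \cite{Bow02}. We include a proof of its basic properties.

\begin{lemma}[Bergman]
\label{lem:Bergman}
The function $\beta$ has well-ordered image, and it satisfies \eqref{eq:strict} whenever $A$ and $B$ cross.
\end{lemma}

\begin{proof}
The number $\beta_i(A)+\beta_i(B)-\beta_i(A\cap B)-\beta_i(A^c\cap B^c)$ is twice the number of pairs in $(A\cap B^c)\times(A^c\cap B)$ at distance at most $i$. If $A$ and $B$ cross, it is positive for some $i$. This gives the first inequality, and replacing $B$ by $B^c$ gives the second.

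Suppose $\beta(A_n)$ is strictly decreasing. Each $\beta_i(A_n)$ is eventually equal to some $b_i$, and $\beta(A_n)>(b_1,b_2,\dots)$ for all $n$. The coboundaries have bounded size. After passing to a subsequence, the coboundary of $A_n$ is therefore a union of translates $g_{n,j}D_j$ of fixed finite sets $D_1,\dots,D_r$, at mutual distances tending to infinity. Each $D_j$ is the coboundary of a pointwise limit $B_j$ of the sets $g_{n,j}^{-1}A_n$. Up to complementation, $A_n$ is the symmetric difference of the sets $g_{n,j}B_j$. Hence $\beta_i(A_n)\le\sum_j\beta_i(B_j)$, with equality when $n$ is large compared to $i$. It follows that $\beta_i(A_n)\le b_i$ for all $i$ and $n$, a contradiction.
\end{proof}

A \emph{finite splitting} of $P$ is a splitting $S$ with finite edge stabilizers, possibly a point. Given a base vertex $v_0$, the \emph{halfspace} of an oriented edge is the set of $g\in P$ such that $gv_0$ is on its terminal side. Halfspaces lie in $\cB(P)$, and vertex stabilizers are finitely generated. We use the following standard facts.

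\begin{enumerate}
\item[(E1)] Suppose $P$ acts properly and cocompactly on a connected open subset $N$ of a Peano continuum. Then $\Ends(N)$ is canonically homeomorphic to $\Ends(P)$. If $g_n\in P$ converges to an end, then $g_nK$ converges to the same end for each nonempty compact $K\subset N$. If $P$ is infinite, $\Ends(P)$ is a point, two points, or a Cantor set \cite{Hop44}.
\item[(E2)] Let $\VV$ represent the infinite vertex groups of a finite splitting $S$. Since $S$ is a fine hyperbolic graph, $(P,\VV)$ is relatively hyperbolic. Its boundary consists of the ends of $S$ and the vertices with infinite stabilizer, topologized by halftrees \cite{Bow12}. Thus the identity of $P$ extends continuously to a surjection $\Ends(P)\to\partial(P,\VV)$, which identifies two ends exactly when no halfspace separates them. This map is injective if each vertex group has at most one end.
\item[(E3)] Let $\cN\subset\cB(P)$ be a finite union of orbits of sets with nontrivial trace. Suppose $\cN$ is closed under complementation and no two members cross. Then the tree of $\cN$ is a finite splitting whose halfspaces are the members of $\cN$ \cite[Ch.~II]{DD89}. In particular, by Lemmas \ref{lem:thin} and~\ref{lem:Bergman}, there is a sequence of finite splittings with increasing sets of halfspaces in which any two ends are eventually separated.
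\item[(E4)] Call two edges of a tree \emph{parallel} if they lie on an arc whose interior vertices all have valence two. For each $C$ there is a bound on the number of orbits of parallelism classes in splittings of $P$ over subgroups of order at most $C$. This is Linnell's accessibility theorem \cite{Lin83}, in the form given by \cite[Thm.~1]{Wei12}.
\end{enumerate}

\section{Unpinching the boundary}
\label{sec:unpinch}

In this section we construct from $(M,X)$ a space that maps onto the boundary of every refinement.

\begin{defn}[Unpinching]
Let $M$ be a Peano continuum, and let $X$ be a countable set of points that are not cut points. For $p\in X$, let $M_p$ be the end compactification of $M-p$, and let $M_p\to M$ collapse the ends to $p$. The \emph{unpinching} $M^X$ is the fiber product of these maps. In other words, it is the set of points $\bigl(z,(z_p)\bigr)\in M\times\prod_{p\in X}M_p$ such that each $z_p$ maps to $z$. Let $\pi\colon M^X\to M$ be the projection.
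\end{defn}

The space $M^X$ is compact and metrizable, and it depends only on $(M,X)$. The fiber $F_p$ over $p\in X$ is $\Ends(M-p)$, and every other fiber is a point. Adding points of valence one to $X$ does not change $M^X$. A sequence $y_n$ converges to $y$ if and only if $\pi(y_n)\to\pi(y)$ and, in case $\pi(y)=p\in X$, the coordinates in $M_p$ converge to that of $y$. All other coordinates are constant on $F_p$, so the diameters of the fibers $F_p$ tend to zero.

\begin{lemma}
\label{lem:sides}
If $\Sigma\subset M$ is finite, then $\pi^{-1}(M-\Sigma)$ is dense in $M^X$. Suppose $M-\Sigma$ is the disjoint union of open sets $U$ and $V$. Then the closures of $\pi^{-1}(U)$ and $\pi^{-1}(V)$ can meet only over points of $\Sigma-X$ that are local cut points.
\end{lemma}

\begin{proof}
Each point of $M$ or of $M_p$ is a limit of points of $M-\Sigma$ other than $p$. Density therefore follows from the criterion for convergence. If $z\in\Sigma$ lies in $X$ or has valence one, then a point $y$ over $z$ is an end of $M-z$. This end has a neighborhood whose intersection with $M-z$ is connected and misses $\Sigma$. That intersection lies in $U$ or in $V$, so $y$ is not in both closures.
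\end{proof}

For the rest of this section $M=\partial(G,\PP)$ is connected, $\QQ$ is admissible, $X$ is as in the introduction, and $Z=M^X$. If $p\in X$ has stabilizer $P$, then (E1) identifies $F_p$ with $\Ends(P)$. We need the following known description of the boundary of a refinement.

\begin{theorem}[\cite{DS05,Yan14,MOY,Hru10}]
\label{thm:refine}
Let $\PP'$ be a refinement that replaces each $P\in\PP-\QQ$ by the family $\VV_P$. Then $(G,\PP')$ is relatively hyperbolic. Each such $P$ is relatively quasiconvex in $(G,\PP')$, and its inclusion extends to a homeomorphism from $\partial(P,\VV_P)$ onto its limit set in $M'=\partial(G,\PP')$. There is an equivariant continuous surjection $\rho\colon M'\to M$. The fiber of $\rho$ over a parabolic point is the limit set of its stabilizer, and all other fibers are points.
\end{theorem}

\begin{proposition}[Maps to refinements]
\label{prop:phi}
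For each refinement $\PP'$ there is an equivariant continuous surjection $\phi\colon Z\to M'$ with $\rho\phi=\pi$. If $P\in\PP-\QQ$ fixes $p$, then $\phi$ identifies two points of $F_p$ exactly when no halfspace of the chosen splitting of $P$ separates them. In particular, if all vertex groups of the chosen splittings have at most one end, then $\phi$ is a homeomorphism.
\end{proposition}

\begin{proof}
Over $M-X$ the fibers of $\pi$ and $\rho$ are points, and $\phi$ is determined. On $F_p$ let $\phi$ be the $P$--equivariant map $\Ends(P)\to\partial(P,\VV_P)=\rho^{-1}(p)$ of (E2), and extend by $G$--equivariance. Only continuity requires proof.

Let $y_n\to y$. If $\pi(y)\notin X$, every accumulation point of $\phi(y_n)$ lies in the one-point fiber of $\rho$ over $\pi(y)$. Suppose then that $y\in F_p$. Since $\phi$ is continuous on $F_p$, we may assume that no $y_n$ lies in $F_p$. Choose a compact set $K\subset M-p$ whose $P$--translates cover $M-p$, and choose $g_n\in P$ with $\pi(y_n)\in g_nK$. By (E1), the sequence $g_n$ converges to the end $y$ of $P$. Hence every collapsing subsequence of $g_n$ on $M'$ has attracting point $\phi(y)$. Its repelling point lies in $\rho^{-1}(p)$, which misses the compact set $\rho^{-1}(K)$. Since $\phi(y_n)\in g_n\rho^{-1}(K)$, we conclude that $\phi(y_n)\to\phi(y)$.
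\end{proof}

\begin{corollary}
\label{cor:convergence}
The group $G$ acts on $Z$ as a convergence group. If $G$ is one ended relative to $\QQ$, then $Z$ is connected.
\end{corollary}

\begin{proof}
By (E3) there are refinements $\PP_m$, with maps $\phi_m\colon Z\to\partial(G,\PP_m)$, such that the closed sets $R_m=\{(y,y')\mid\phi_m(y)=\phi_m(y')\}$ decrease to the diagonal. If the action on triples were not proper, there would be distinct $g_n\in G$ and triples $\tau_n$ such that both $\tau_n$ and $g_n\tau_n$ converge to triples of distinct points. For large $m$ the map $\phi_m$ is injective on both limit triples, contradicting the convergence property of $\partial(G,\PP_m)$.

Suppose $A\subset Z$ is a nontrivial clopen set. By compactness, $A\times A^c$ misses some $R_m$, so $\partial(G,\PP_m)$ is disconnected. Then $G$ splits over a finite subgroup relative to $\PP_m$, which contains $\QQ$.
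\end{proof}

\begin{lemma}[Edges give clopen sets]
\label{lem:edge}
Let $e$ be an edge of a finite splitting $S$ of $G$ relative to $\QQ$. There is a clopen set $A_e\subset Z$ such that $\Lambda\langle h\rangle$ meets both $A_e$ and $A_e^c$ for every hyperbolic element $h$ whose axis contains $e$.
\end{lemma}

\begin{proof}
The minimal subtrees of the members of $\PP-\QQ$ define a refinement $\PP'$, and $S$ is relative to $\PP'$. Consider the cusped graph of $(G,\PP')$, a locally finite hyperbolic graph with boundary $M'$ \cite{GM08}. Map its vertices equivariantly to $S$ as follows. On $G$ use an orbit map. Send all vertices of positive depth in a horoball to a single vertex fixed by the stabilizer of the horoball.

The edges whose endpoints have distinct images lie in finitely many orbits. Since $G_e$ is finite, only finitely many edges have endpoints mapping to opposite sides of $e$. Thus the two sides of $e$ determine a partition of $M'$ into two clopen sets. The sequences $h^n$ and $h^{-n}$ eventually lie on opposite sides, so $\Lambda\langle h\rangle$ meets both sets. Let $A_e$ be the preimage of one of them under $\phi$.
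\end{proof}

\section{Recognizing the pinched points}
\label{sec:recognize}

The set $X$ is defined using the action of $G$. We now show that, in the cases of interest, it can be replaced by a set defined topologically. A \emph{pinch point} of $M$ is a local cut point that is not a cut point and lies in no exact cut pair. Let $X(M)$ be the set of pinch points.

\begin{lemma}
\label{lem:recognize}
Suppose $M=\partial(G,\PP)$ is connected.
\begin{enumerate}
\item\label{rec:same} Let $\QQ$ consist of the members of $\PP$ whose fixed point is a cut point or lies in an exact cut pair. Then $M^X=M^{X(M)}$.
\item\label{rec:cusp} If $G$ is one ended relative to the members of $\PP$ that fix cut points, then no parabolic point lies in an exact cut pair.
\end{enumerate}
\end{lemma}

\begin{proof}
Pinch points are parabolic by Theorem~\ref{thm:HH}(\ref{HH:exact}). So $X(M)\subseteq X$, and the other points of $X$ have valence one. This proves (\ref{rec:same}).

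For (\ref{rec:cusp}), let $\QQ_2$ be obtained from $\PP$ by deleting the $2$--ended members that do not fix cut points, and let $X_2$ be the corresponding subset of $M$. By (E1), the set $X_2$ consists of the parabolic points of valence two. Proposition~\ref{prop:phi} gives $M^{X_2}=\partial(G,\QQ_2)$, and this space is connected by hypothesis.

Suppose $\{p,q\}$ is an exact cut pair with $p$ parabolic. The valence of $p$ is finite, so it is two by (E1). Thus $p\in X_2$, and $q$ also has valence two. Let $U$ and $V$ be the components of $M-\{p,q\}$. By Lemma~\ref{lem:sides}, the closures of their preimages cover $M^{X_2}$ and do not meet over $p$. By connectedness they meet over $q$. Hence $q\notin X_2$, and the point over $q$ is a cut point of $\partial(G,\QQ_2)$. By Theorem~\ref{thm:connected} the point $q$ is parabolic. As it has valence two, it lies in $X_2$, a contradiction.
\end{proof}

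\begin{proof}[Proof of Theorem~\ref{thm:unpinch}]
Proposition~\ref{prop:phi} and Lemma~\ref{lem:recognize}(\ref{rec:same}) identify $\partial(G,\PP^\sharp)$ equivariantly with $M^{X(M)}$. If $G$ is one ended relative to $\QQ$, this space is connected, and Theorem~\ref{thm:HH}(\ref{HH:tree}) applies to it.
\end{proof}

\section{Finite cut sets of a rigid boundary}
\label{sec:rigid}

Throughout this section $M=\partial(G,\PP)$ is rigid. We take $\QQ=\emptyset$, so that $X$ is the set of all parabolic points. Every local cut point lies in $X$ by Theorem~\ref{thm:HH}(\ref{HH:exact}), and $Z=M^X$ depends only on $M$ by Lemma~\ref{lem:recognize}. The space $Z$ has no isolated points, by Lemma~\ref{lem:sides}. Let $\cB$ be the algebra of clopen subsets of $Z$.

\begin{defn}[Weight]
The \emph{cut set} of $A\in\cB$ is $\delta A=\pi(A)\cap\pi(A^c)$. It consists of the points $p$ whose fiber meets both $A$ and $A^c$. It is finite, because the diameters of the fibers tend to zero. Put $\omega(p)=1$ if $p$ has valence two and $\omega(p)=2$ if $p$ has infinite valence, and extend $\omega$ additively to finite sets of local cut points. The \emph{weight} of $A$ is $w(A)=\omega(\delta A)$.
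\end{defn}

Considering one fiber at a time shows that $w(A^c)=w(A)$, that $\delta(A\triangle B)\subseteq\delta A\cup\delta B$, and that
\begin{equation}
\label{eq:w}
w(A\cap B)+w(A^c\cap B^c)\le w(A)+w(B).
\end{equation}

\begin{lemma}
\label{lem:cutsets}
Let $\Sigma\subset M$ be finite.
\begin{enumerate}
\item The set $M-\Sigma$ has finitely many components.
\item The members of $\cB$ with cut set contained in $\Sigma$ are exactly the closures of the preimages of unions of components of $M-\Sigma$.
\item Every nontrivial $A\in\cB$ has $|\delta A|\ge2$ and $w(A)\ge3$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (1) we may assume $|\Sigma|\ge2$. Let $d$ be the least distance between points of $\Sigma$. As $M$ has no cut point, the closure of each component contains two points of $\Sigma$. So each component meets the compact set of points at distance $d/3$ from $\Sigma$. The components are open and disjoint, which proves (1).

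The closures in (2) are clopen by Lemma~\ref{lem:sides}. Conversely, if $\delta A\subseteq\Sigma$, then $\pi(A)-\Sigma$ and $\pi(A^c)-\Sigma$ are open sets partitioning $M-\Sigma$. By density, $A$ is the closure of the preimage of the first.

In particular, if $A$ is nontrivial then $\delta A$ separates $M$, so it has at least two points. If $w(A)=2$, then $\delta A$ consists of two points of valence two. Each complementary component accumulates at both, so there are exactly two components. Then $\delta A$ is an exact cut pair, contrary to rigidity.
\end{proof}

A set $A\in\cB$ is \emph{indecomposable} if it is not in the subalgebra generated by the sets of smaller weight. Let $\cC_k$ be the family of indecomposable sets of weight at most $k$.

\begin{proposition}[Finiteness]
\label{prop:finite}
The family $\cC_k$ contains only finitely many $G$--orbits.
\end{proposition}

\begin{proof}
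By cocompactness on pairs, there is $\epsilon>0$ such that each member of $\cC_k$ has a translate whose cut set has diameter at least $\epsilon$. If the proposition fails, there are distinct $A_n\in\cC_k$ whose cut sets $\Sigma_n$ all have diameter at least $\epsilon$. We pass to subsequences freely. By Lemma~\ref{lem:cutsets} we may assume that the sets $\Sigma_n$ are distinct. We may also assume that the $A_n$ have a common weight $m$, and that $\Sigma_n$ converges in the Hausdorff metric to a finite set $\Sigma$, with $|\Sigma|\ge2$ and $\Sigma_n\ne\Sigma$. We will express $A_n$ in terms of sets of weight less than $m$.

Choose a base point in each component of $M-\Sigma$. We may assume that the fiber over each base point lies in $A_n$ for all $n$ or in $A_n^c$ for all $n$. Let $A\in\cB$ be the closure of the preimage of the components of the first kind, so that $\delta A\subseteq\Sigma$. A compact subset of a component lies in a subcontinuum of that component containing the base point, and this subcontinuum misses $\Sigma_n$ for large $n$. Therefore $A_n$ and $A$ eventually agree over each compact subset of $M-\Sigma$.

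Choose disjoint closed balls $W_z$ about the points $z\in\Sigma$. For large $n$, both $\Sigma_n$ and $\pi(A_n\triangle A)$ lie in the union of their interiors. Thus $A_n\triangle A$ is the disjoint union of the clopen sets
\[
E_{n,z}=(A_n\triangle A)\cap\pi^{-1}(W_z).
\]
The sets $\pi(E_{n,z})$ eventually lie in any neighborhood of $z$, and
\begin{equation}
\label{eq:E}
\delta E_{n,z}\subseteq(\Sigma_n\cap W_z)\cup\bigl(\delta A\cap\{z\}\bigr).
\end{equation}
We may assume that $b_z=\omega(\Sigma_n\cap W_z)\ge1$ is independent of $n$, and that each $z$ lies in all or none of the sets $\Sigma_n$. Note that $\sum_z b_z=m$. Call $z$ \emph{exceptional} if $z\in\delta A$ and $z\notin\Sigma_n$.

We claim that an exceptional point $z$ has valence two and that $b_z\ge2$. The fiber $F_z$ lies in $A_n$ or in $A_n^c$. So $F_z\cap E_{n,z}$ equals $F_z\cap A^c$ or $F_z\cap A$, and we may assume that it is a fixed nontrivial clopen subset $t$ of $F_z$. Suppose $z$ has infinite valence. Then $F_z$ is a Cantor set, so $t$ is infinite. Choose $k+1$ ends in $t$, and choose pairwise disjoint connected neighborhoods $V_0,\dots,V_k\subset M-z$ of these ends. Each $V_i$ meets $\pi(E_{n,z})$, because $E_{n,z}$ is open and contains the corresponding end. For large $n$ it also meets $\pi(E_{n,z}^c)$, because $\pi(E_{n,z})$ shrinks to $z$. Being connected, $V_i$ meets $\delta E_{n,z}$, and hence meets $\Sigma_n$. This contradicts $|\Sigma_n|\le k$. So $z$ has valence two. Now Lemma~\ref{lem:cutsets} and \eqref{eq:E} give $3\le w(E_{n,z})\le b_z+1$, proving the claim.

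Let $a_z=\omega(z)$ if $z\in\delta A$, and let $a_z=0$ otherwise. By the claim, $a_z\le b_z$ in all cases, and equality holds only if $\Sigma_n\cap W_z=\{z\}$. Since $\Sigma_n\ne\Sigma$, we get
\[
w(A)=\sum_z a_z<m.
\]
If $z$ is not exceptional, then \eqref{eq:E} gives $w(E_{n,z})\le b_z$, and $b_z<m$ because $|\Sigma|\ge2$. If $z$ is exceptional, then $A$ is nontrivial, so
\[
3\le w(A)\le1+\sum_{z'\ne z}b_{z'}=1+m-b_z.
\]
In this case $w(E_{n,z})\le b_z+1<m$. Thus $A_n$ lies in the algebra generated by $A$ and the sets $E_{n,z}$, all of weight less than $m$. This contradicts indecomposability.
\end{proof}

\begin{lemma}
\label{lem:cross}
Let $A,A',B\in\cB$ be nontrivial. There are only finitely many $g\in G$ such that $gB$ crosses $A$, and only finitely many such that $A\subseteq gB\subseteq A'$.
\end{lemma}

\begin{proof}
Let $g_n$ be a collapsing sequence on $Z$. One of the compact sets $B$ and $B^c$ misses the repelling point, so its images shrink to a point. These images eventually lie in $A$ or in $A^c$. They eventually contain neither $A$ nor the complement of $A'$, since each of these has more than one point.
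\end{proof}

The use of crossing numbers in the next proof follows Dunwoody--Kr\"{o}n \cite{DK15}.

\begin{proof}[Proof of Theorem~\ref{thm:rigid}]
Fix $k$. For $A\in\cB$, let $\mu(A)$ be the number of members of $\cC_k$ that cross $A$. It is finite by Proposition~\ref{prop:finite} and Lemma~\ref{lem:cross}. Order the values of $c=(w,\mu)$ lexicographically, and let $\cN_k$ be the family of thin sets for $c$ of weight at most $k$. Then $\cN_k\subseteq\cC_k$. By Lemma~\ref{lem:thin}, the algebra $\cB_k$ generated by $\cN_k$ contains every set of weight at most $k$.

Suppose $A,B\in\cN_k$ cross. A set $C$ that crosses both $A\cap B$ and $A^c\cap B^c$ crosses both $A$ and $B$. A set $C$ that crosses neither $A$ nor $B$ crosses no corner. Indeed, if $C$ or $C^c$ lies in $A^c$ or $B^c$, then it misses $A\cap B$. Otherwise one of $C,C^c$ lies in $A$ and one lies in $B$. It is the same one, because $A\cup B\ne Z$, and so it lies in $A\cap B$. The other corners are treated in the same way. Finally, $A$ itself lies in $\cC_k$, crosses $B$, and crosses no corner. Hence
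\[
\mu(A\cap B)+\mu(A^c\cap B^c)<\mu(A)+\mu(B).
\]
Together with \eqref{eq:w}, and the same argument for $A$ and $B^c$, this gives \eqref{eq:strict}. That contradicts Lemma~\ref{lem:thin}, so no two members of $\cN_k$ cross.

By Proposition~\ref{prop:finite} and Lemma~\ref{lem:cross}, the family $\cN_k$ has finitely many orbits and finite stabilizers, and only finitely many members lie between any two. Let $T_k(M)$ be its tree. The group $G$ acts on it cocompactly with finite edge stabilizers. The definition of $\cN_k$ involves only the topology of $M$.

Let $H$ be the stabilizer of a vertex $v$ of $T_k(M)$. We claim that $\Lambda H\subseteq Z$ lies on one side of each member of $\cB_k$. It suffices to show that $\Lambda H$ misses each $A\in\cN_k$ that points away from $v$. The $H$--translates of such an $A$ are pairwise equal or disjoint. If a collapsing sequence $h_n\in H$ had its attracting point in $A$, then $h_nA$ would meet $A$ for all large $n$. The stabilizer of $A$ would then be infinite. This proves the claim.

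Now let $S$ be a finite splitting of $G$. It has finitely many orbits of edges, so we may choose the sets $A_e$ of Lemma~\ref{lem:edge} to have bounded weight. For large $k$ they all lie in $\cB_k$. By the claim, a vertex stabilizer $H$ of $T_k(M)$ contains no element that is hyperbolic in $S$. Since $H$ is finitely generated, it is elliptic in $S$. Thus $T_k(M)$ dominates $S$.

If $G$ is accessible, take $S$ to have vertex groups with at most one end. An infinite vertex stabilizer $H$ of $T_k(M)$ then lies in a one-ended vertex stabilizer of $S$. The latter is elliptic in $T_k(M)$, where $H$ fixes only one vertex, so it equals $H$.
\end{proof}

\section{Virtually free groups}
\label{sec:free}

In this section we deduce Corollary~\ref{cor:free}. Commensurability will come from the following version of Leighton's theorem.

\begin{theorem}[Shepherd, Gardam--Woodhouse \cite{She22}]
\label{thm:Leighton}
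Let $T$ be a tree, let $H\le\Aut(T)$, and let $\Gamma,\Gamma'\le H$ act freely and cocompactly. For each $R$ there is $g\in\Aut(T)$ that agrees on each ball of radius $R$ with some element of $H$, and such that $g\Gamma g^{-1}\cap\Gamma'$ has finite index in both $g\Gamma g^{-1}$ and $\Gamma'$.
\end{theorem}

\begin{proof}[Proof of Corollary~\ref{cor:free}]
Identify the two boundaries with $M$ by means of the given homeomorphism. By Theorem~\ref{thm:rigid}, for large $k$ the vertex stabilizers of $G$ in $T=T_k(M)$ are finite, so $T$ is locally finite. The group $G'$ also acts on $T$ cocompactly with finite edge stabilizers. Its vertex stabilizers are therefore finite, and $G'$ is virtually free.

The members of $\PP$ are virtually free, so the empty family is a refinement. Proposition~\ref{prop:phi} gives a $G$--equivariant homeomorphism $\psi\colon\partial T=\partial G\to Z$. Suppose a ray in $T$ begins with the oriented edge $A\in\cN_k$ and ends at $\xi$. Infinitely many of its edges have the form $g_nB$ for a fixed $B\in\cN_k$. Then $\psi(\xi)$ is the attracting point of $g_n$, and $g_nB\subseteq A$, so $\psi(\xi)\in A$. Applying this also to $A^c$, we see that $\psi$ maps the boundary of the halftree of $A$ onto $A$. This property determines $\psi$, so the map obtained from $G'$ is the same. We identify $\partial T$ with $Z$.

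For both pairs, the parabolic points are exactly the local cut points of $M$. For such a point $p$, the fiber $F_p$ is the limit set in $\partial T$ of the stabilizer of $p$ in either group. These two stabilizers are finitely generated, so they act cocompactly on the convex hull $T_p$ of $F_p$. Hence the orbit maps $G\to T$ and $G'\to T$ carry peripheral cosets to within uniformly bounded Hausdorff distance of the subtrees $T_p$. They combine to give a quasi-isometry of pairs inducing the identity of $M$.

If $p\ne q$, then $T_p\cap T_q$ is bounded, since $F_p$ and $F_q$ are disjoint. An edge $A$ lies in $T_p$ only if $p\in\delta A$. So the pairs $(p,q)$ for which $T_p$ and $T_q$ share an edge lie in finitely many $G$--orbits, and there is a uniform bound $D$ on the diameters of the intersections. Let $H\le\Aut(T)$ be the group of automorphisms that permute the subtrees $T_p$. Torsion-free finite index subgroups $\Gamma\le G$ and $\Gamma'\le G'$ embed in $H$ and act freely. Let $g$ be given by Theorem~\ref{thm:Leighton} with $R=D+2$.

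We claim that $g\in H$. For each vertex $x\in T_p$, choose $h_x\in H$ agreeing with $g$ on the $R$--ball about $x$. If $x,y\in T_p$ are adjacent, then $h_xT_p\cap h_yT_p$ has diameter at least $R-1>D$, so $h_xT_p=h_yT_p$. Therefore $gT_p\subseteq T_q$ for some $q$. The same argument applies to $g^{-1}$, and it follows that $gT_p=T_q$. This proves the claim. The maximal parabolic subgroups of both pairs are the stabilizers of the subtrees $T_p$. Thus conjugation by $g$ is a commensuration of pairs.
\end{proof}

\section{Examples}
\label{sec:examples}

The first example compares $T^*$ with $T(M)$. The others explain the hypotheses of our theorems. We use a theorem of Guirardel--Levitt \cite{GL21}: a nonelementary torsion-free hyperbolic group has no nontrivial splitting over a trivial or cyclic subgroup relative to a random element.

\begin{example}[A generic cyclic subgroup]
\label{ex:generic}
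Let $G$ be a torsion-free one-ended hyperbolic group with nontrivial JSJ tree. Let $\PP=\{P\}$, where $P$ is a maximal cyclic subgroup that is elliptic in no nontrivial cyclic splitting. Then $M$ has no cut point and $T(M)$ is a point. Apply Theorem~\ref{thm:main} with $\QQ=\emptyset$. Part (\ref{item:all}) excludes $\PP^*=\PP$, so $\PP^*$ is empty. Thus $T^*$ is the JSJ tree of $G$ constructed by Bowditch.
\end{example}

\begin{example}[Cut points]
\label{ex:cutpoint}
Let $F$ be the fundamental group of a one-holed torus, with boundary subgroup $C$. Let $P$ be a finitely generated group containing $C$ with infinite index. The group $G_P=F*_CP$ is hyperbolic relative to $P$ \cite{Dah03}. By \cite[Thm.~1.2]{DH24}, its boundary $M$ is the inverse limit of a tree of copies of the circle $\partial(F,C)$, with countably infinitely many copies glued at each parabolic point. This tree of spaces, and hence $M$, does not depend on $P$.

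We show that no minimal tree depending only on $M$ has the ellipticity properties of Theorem~\ref{thm:main}(\ref{item:all}) for $\QQ=\emptyset$. If $P$ is a second copy of $F$, then $G_P$ is a closed surface group. Each nontrivial element is hyperbolic in the splitting along some nonparabolic simple closed curve. So the tree has trivial edge stabilizers, and it must be a point. If $P=\Z^2$, then $G_P$ is again one ended. It splits along a nonseparating curve of the torus, and it is not quadratically hanging with finite fiber because it contains $\Z^2$. So the tree cannot be a point.
\end{example}

\begin{example}[Cusps]
The pair $(F,C)$ and a closed hyperbolic surface group with no peripheral subgroups both have boundary a circle, but the two groups have different Gromov boundaries. So in Theorem~\ref{thm:unpinch} one cannot unpinch the parabolic points that lie in exact cut pairs.
\end{example}

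\begin{example}[Twists]
\label{ex:twist}
Choose a word $u(a,b)$, not a proper power, such that the free group $\langle a,b\rangle$ has no nontrivial splitting over a trivial or cyclic subgroup relative to $u$. Let $G$ be free on $a,b,c$, with peripheral subgroups generated by $u(a,b)$ and $u(a,c)$. In any splitting over trivial or parabolic subgroups relative to $\PP$, both $\langle a,b\rangle$ and $\langle a,c\rangle$ are elliptic. They fix a common vertex, since $a$ fixes no edge. So $M$ is connected and has no cut point.

The automorphism $\tau$ that fixes $a$ and $b$ and sends $c$ to $aca^{-1}$ preserves $\PP$ up to conjugacy, so it induces a homeomorphism of $M$. If Theorem~\ref{thm:rigid} held for $M$, then $\tau$ would preserve translation lengths in a free cocompact action of $G$ on a tree. But the elements $\tau^n(bc)=ba^nca^{-n}$ have unbounded cyclically reduced length.
\end{example}

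\section{Proof of the main theorem}
\label{sec:main}

In this section we assume the hypotheses of Theorem~\ref{thm:main}. The space $Z=M^X$ is connected by Corollary~\ref{cor:convergence}. If a peripheral subgroup is inaccessible, then $Z$ need not be the boundary of any refinement. We therefore pinch $Z$ partway back, keeping apart only those ends that can be separated by at most two points.

Fix $p\in X$ with stabilizer $P$, and identify $F_p$ with $\Ends(P)$.

\begin{defn}
Let $t\subseteq F_p$ be clopen. A \emph{separation for $t$} is a partition $Z=U\sqcup Y\sqcup V$ such that $U$ and $V$ are open, $Y$ is a finite subset of $Z-F_p$, and $U\cap F_p=t$. Let $\kappa(t)$ be the least value of $|Y|$ over all separations for $t$, or $\infty$ if there are none. Let $\cA_p$ be the algebra generated by the sets $t$ with $\kappa(t)\le2$.
\end{defn}

The function $\kappa$ is $P$--invariant and satisfies $\kappa(F_p-t)=\kappa(t)$. Since $Z$ is connected, $\kappa(t)\ge1$ for each nontrivial $t$.

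\begin{lemma}
\label{lem:kappa}
We have $\kappa(t_1\cap t_2)+\kappa(t_1\cup t_2)\le\kappa(t_1)+\kappa(t_2)$. There is a constant $C$ such that, if $t$ is nontrivial and $\kappa(t)\le2$, then every finite subgroup of $P$ preserving $t$ has order at most $2C$.
\end{lemma}

\begin{proof}
Let $(U_i,Y_i,V_i)$ be separations for $t_i$, where $i=1,2$. Their \emph{meet} is the separation for $t_1\cap t_2$ with open sets $U_1\cap U_2$ and $V_1\cup V_2$. Their \emph{join} is the separation for $t_1\cup t_2$ with open sets $U_1\cup U_2$ and $V_1\cap V_2$. Call the remaining finite sets $Y_\wedge$ and $Y_\vee$. Then $Y_\wedge\cup Y_\vee\subseteq Y_1\cup Y_2$ and $Y_\wedge\cap Y_\vee\subseteq Y_1\cap Y_2$. Hence $|Y_\wedge|+|Y_\vee|\le|Y_1|+|Y_2|$, which gives the inequality.

Taking $t_1=t_2=t$ shows that the meet of two separations realizing $\kappa(t)$ again realizes $\kappa(t)$. Suppose a finite subgroup $K\le P$ preserves $t$. The meet of the $K$--translates of one such separation is $K$--invariant, and its set $Y$ has one or two points. So a subgroup of index at most two in $K$ fixes a point of $M-p$. The action of $P$ on $M-p$ is proper and cocompact, so there is a bound $C$ on the orders of its point stabilizers.
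\end{proof}

\begin{proposition}[Finite generation]
\label{prop:generation}
There is a finite splitting $S_P$ of $P$ such that the traces of its halfspaces generate $\cA_p$.
\end{proposition}

\begin{proof}
For $A\in\cB(P)$, write $\kappa(A)$ for the value of $\kappa$ on the trace of $A$. By Lemma~\ref{lem:kappa}, the sets with $\kappa(A)<\infty$ form a subalgebra. On this subalgebra consider $c=(\kappa,\beta)$, ordered lexicographically. By Lemmas \ref{lem:Bergman} and~\ref{lem:kappa}, the function $c$ has well-ordered image and satisfies \eqref{eq:strict} for crossing sets. Let $\cN$ be the family of thin sets $A$ that have nontrivial trace and satisfy $\kappa(A)\le2$. This family is $P$--invariant and closed under complementation. By Lemma~\ref{lem:thin}, no two members of $\cN$ cross, and their traces generate $\cA_p$.

The stabilizer of $A\in\cN$ preserves a nonempty finite coboundary, so it is finite. By Lemma~\ref{lem:kappa} it has order at most $2C$. By (E3), each finite union of orbits $\cN'\subseteq\cN$ that is closed under complementation gives a splitting of $P$ over subgroups of order at most $2C$. A vertex of valence two in such a splitting has finite stabilizer. So coherently oriented parallel edges have halfspaces that differ by a finite set, and these halfspaces have the same trace. By (E4), the number of orbits of traces of members of $\cN'$ is bounded independently of $\cN'$. Therefore a single $\cN'$ realizes all traces of members of $\cN$. Let $S_P$ be its tree.
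\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $\PP^*$ be the refinement given by the splittings $S_P$, and let $M^*=\partial(G,\PP^*)$. Since $\QQ\subseteq\PP^*$, the space $M^*$ is connected, and $T^*=T(M^*)$.

By Propositions \ref{prop:phi} and~\ref{prop:generation}, the space $M^*$ is the quotient of $Z$ in which two points of a fiber $F_p$ are identified exactly when no member of $\cA_p$ separates them. This description involves only $(M,X)$. Together with Theorem~\ref{thm:HH}(\ref{HH:tree}), it proves (\ref{item:pair}). If $\QQ$ is the smallest admissible family, then the two parts of Lemma~\ref{lem:recognize} show that $Z=M^{X(M)}$. This proves (\ref{item:space}).

It remains to prove (\ref{item:all}). Let $S$ be a splitting of $G$ over $\EA$ relative to $\QQ$. Suppose some $R\in\PP^*$ is not elliptic in $S$. Then $R\notin\QQ$, so $R$ is a vertex group of $S_P$ for some $P\in\PP-\QQ$. Let $p$ be the fixed point of $P$. Since $R$ is finitely generated, it contains an element $h$ that is hyperbolic in $S$.

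Each member of $\PP-\QQ$ meets each member of $\EA$ in a finite group. So the minimal subtrees of the members of $\PP-\QQ$ in $S$ define a refinement $\PP'$, and $S$ is an elementary splitting relative to $\PP'$. The group $G$ is finitely presented relative to $\PP'$ \cite{Osi06}. By \cite[Cor.~2.25]{GL17}, the tree $S$ is dominated by a splitting over $\EA$ relative to $\PP'$ with finitely generated edge groups. The element $h$ is still hyperbolic there, so we may assume that $S$ has finitely generated edge groups. They are infinite, because $G$ is one ended relative to $\QQ$.

We apply Theorem~\ref{thm:HH}(\ref{HH:half}) in the connected boundary $M'=\partial(G,\PP')$. Let $e$ be an edge on the axis of $h$, oriented in the direction of translation. Then $hH(e)\subseteq H(e)$. Since $H(e)$ is closed and has more than one point, it meets $\Lambda\langle h\rangle$. Using $h^{-1}$, we see that $H(-e)$ meets $\Lambda\langle h\rangle$ as well.

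Since $G_e\in\EA$, its limit set in $M$ has at most two points and is disjoint from $X$. Thus, for the map $\phi\colon Z\to M'$, the set $Y=\phi^{-1}(\Lambda G_e)$ has at most two points and misses $F_p$. The preimages of $H(e)-\Lambda G_e$ and $H(-e)-\Lambda G_e$, together with $Y$, form a separation for some $t\subseteq F_p$. In particular $t\in\cA_p$. The limit set of $\langle h\rangle$ in $Z$ lies in $F_p$ and maps onto its limit set in $M'$, so it meets both $t$ and $F_p-t$. Its image in $M^*$ therefore has at least two points. But that image is the limit set of $\langle h\rangle$ in $M^*$, which is the single parabolic point fixed by $R$. This contradiction shows that $S$ is relative to $\PP^*$.

The members of $\EA$ are elementary subgroups of $(G,\PP^*)$. The remaining assertions of (\ref{item:all}) now follow from Theorem~\ref{thm:HH}(\ref{HH:tree}).
\end{proof}

\end{document}
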